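\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\ak}{{\langle k\rangle}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\num}[1]{\par\medskip\noindent{\bf #1.}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\title{Generic Points and Higher Extensions of Arithmetic Mixed Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
This note contains a short proof of M.~Saito's theorem [12] that the higher
extension groups of arithmetic mixed sheaves are infinite dimensional in the
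presence of holomorphic forms, and of its refinement for the second
Abel-Jacobi map. Both go back to the work of D.~Mumford [6] and S.~Bloch [3]
on zero-cycles.

Fix fields $A\subset\mathbb R$ and $k\subset\C$, the latter of finite
transcendence degree. Let $\cM_\ak$ be the category of arithmetic mixed
$A$-Hodge structures, or the limit category attached to any other theory of
mixed sheaves allowed in [12], such as systems of realizations or objects of
geometric origin. The definition is recalled in (1.2). Throughout, $X$ denotes
an $n$-dimensional smooth proper variety over $\C$, not necessarily projective.

\begin{stmt}{0.1.~Theorem}
Suppose that $X$ carries a nonzero holomorphic $j$-form, where $j\ge1$. Then
$\Ext^j_{\cM_\ak}(A_\ak,H^{2n-j}(X,A_\ak(n)))$ has uncountable dimension over
$A\cap\overline k$. See {\rm(4.2)}.
\end{stmt}

For $A=\Q$, the Leray filtration $L$ and the cycle map $cl$ define the second
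Abel-Jacobi map
\[
\Gr_L^2cl:\Gr_L^2\CH^n(X)_\Q\to\Ext^2_{\cM_\ak}(\Q_\ak,H^{2n-2}(X,\Q_\ak(n))).
\]

\begin{stmt}{0.2.~Theorem}
Suppose that $X$ carries a nonzero holomorphic $2$-form. Then the image of
$\Gr_L^2cl$ has uncountable dimension over $\Q$. See {\rm(4.3)}.
\end{stmt}

These are Theorems (0.1) and (0.2) of [12], with ``infinite'' strengthened to
``uncountable''. (The necessary condition $j\ge1$ is tacit there. We do not
discuss the conditional results (0.3--4) of that paper, nor higher Chow groups.)

We deduce both from one statement. Every point $x$ of $X$ has a class $e_j[x]$
in the extension group of (0.1). See (1.4).

\begin{stmt}{0.3.~Proposition}
Suppose that $X$ is connected and carries a nonzero holomorphic $j$-form
$\omega$, where $j\ge1$. Let $Z\subset X$ be a Zariski closed subset of
dimension $<j$, possibly empty. Then the classes $e_j[x]$, $x\in X(\C)$, take
uncountably many values modulo the subgroup generated by the $e_j[y]$,
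$y\in Z(\C)$. See {\rm(4.1)}.
\end{stmt}

The idea is as follows. Countably many classes are defined over a countable
field $K$. A point $x$ generic over $K$ spreads out to a smooth morphism
$T\to X$ from a complex variety $T$ along which everything defined over $K$ is
constant. Classes defined over $K$ become topologically trivial on $T$, since
vector spaces have no higher extensions. On the other hand $e_j[x]$ becomes the
pull-back $H^j(X)\to H^j(T)$, which does not kill $\omega$. To get (0.2), we
move $[x]$ into the Albanese kernel by subtracting points of a fixed curve $Z$.

In [12], (4.2), one constructs $m$ independent classes over an $m$-fold fiber
power of a model of $X$, and proves that they survive in the limit by an
injectivity theorem for field extensions, loc.~cit., (2.6). For (0.2), these
classes are then realized by cycles. That step rests on Murre's construction of
the Albanese projector [7], on the compatibility of $cl$ with correspondences,
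and on a reduction to the projective case. See also [13] and [1], \S3.3.
J.~Lewis and S.~Saito [5], Theorem 0.2, obtain a stronger conclusion in every
degree from de Rham invariants, but they assume the Lefschetz standard
conjecture for a variety dominating $X$. The proof below uses no fiber powers,
no injectivity theorem, and no correspondences or projectors. Beyond the
formalism needed to state the theorems, it uses Deligne's theorem on logarithmic
forms and the existence of the Albanese variety.

The separate ideas have precedents. The pull-back of forms along families of
zero-cycles is due to Mumford [6], and the use of the generic point to Bloch
[3], Appendix to Lecture~1. The class of the generic point is essentially the
canonical element of [12], (4.2), which is also detected on a fiber by Hodge
theory. A.~Rosenschon and M.~Saito [8] prove uncountability results by choosing
a point outside a field of definition of countably many cycles. The cycles used
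in (3.2) are the Pontryagin products of Bloch [2], and (3.3) is the classical
argument for Jacobi inversion. Our contribution is the observation that these
suffice when arranged as in (0.3).

The classes $e_j$ are introduced in \S1, and their restriction to a fiber is
computed in \S2. Two lemmas on the Albanese map occupy \S3. The three assertions
above are proved in \S4.

\sect{1.~Classes of Zero-Cycles}

\num{1.1}{\it Mixed sheaves.}
For a finite extension $k'\subset\C$ of $k$ and a $k'$-variety $Y$, put
$Y^\an=(Y\otimes_{k'}\C)^\an$. A theory of mixed sheaves provides an abelian
category $\cM(Y/k')$ with an exact faithful functor to perverse $A$-sheaves on
$Y^\an$. The bounded derived categories have direct images, pull-backs and a
duality $\mathbb D$. These functors and their adjunctions are compatible with
the usual ones on the underlying complexes of sheaves, and with extension of
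$k'$. See [9], \S4, [10] and [13], (1.6--7). The basic example is that of mixed
Hodge Modules whose filtered $\mathcal D$-Modules and polarizations are defined
over $k'$.

\num{1.2}{\it The limit category.}
By a {\it base ring} we mean a finitely generated smooth $k$-subalgebra $R$ of
$\C$. Write $R\le R'$ if $R'$ contains $R$ and is smooth over it. By generic
smoothness this order is directed, and any finite subset of $\C$ lies in some
$R'\ge R$. Put $S=\Spec R$ and $k_R=\overline k\cap R$, and regard $R$-schemes
of finite type as varieties over $k_R$. Then $S^\an$ is a connected manifold,
and the inclusion $R\subset\C$ is a point $s$ of it. For an $R$-scheme $Y$, the
fiber of $Y^\an$ over $s$ is $(Y\otimes_R\C)^\an$. By definition
\[
\cM_\ak=\varinjlim_R\ \cM(S/k_R)[-\dim S],
\]
the transition functors being extension of $k_R$ followed by pull-back. Taking
the stalk at $s$ is an exact faithful functor from $\cM_\ak$ to $A$-vector
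spaces, because every object is a local system after localizing $R$.

Let $D=D^b\cM_\ak$. As the transition functors are exact, each object and each
morphism of $D$ is defined over some base ring, and an equality in $D$ between
morphisms defined over $R$ holds over all sufficiently large $R'\ge R$. We
abbreviate the constant object $A_\ak$ to $\one$.

\num{1.3}{\it Decomposition.}
The groups and maps in (0.1--2) are direct sums over the components of $X$, so
we assume from now on that $X$ is connected. Choose a smooth proper model
$\pi:X_R\to S$ with $X_R\otimes_R\C=X$. Then $\pi_*A_{X_R}$ represents an object
$h(X)$ of $D$, contravariant in $X$. Its cohomology objects are
$h^i(X)=H^i(X,A_\ak)$, with stalks $H^i(X,A)$. By the decomposition theorem
([9], (4.5), [10], (6.10)) there are morphisms
\[
\sigma_i:h^i(X)[-i]\to h(X)\quad\text{inducing the identity on }H^i.
\tag{1.3.1}
\]
Their sum is an isomorphism $\bigoplus_ih^i(X)[-i]\simeq h(X)$. We fix such
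morphisms for each $X$.

\medskip\noindent{\it Remark.}
For completeness we recall how (1.3.1) follows from weights (compare [11]).
Objects of $\cM_\ak$ have a finite weight filtration $W$, morphisms are strict,
pure objects are semisimple, and $h^i(X)$ is pure of weight $i$. We claim that
$\Ext^r(M,N)=0$ for $r\ge1$ if $M$ has weights $\le w$ and $N$ has weights
$>w-r$. For $r=1$, an extension $P$ is split by the preimage in $W_wP$ of a
complement to $\Gr^W_wN$ in $\Gr^W_wP$. For $r>1$, write a class as a product of
elements of $\Ext^1(M,P)$ and $\Ext^{r-1}(P,N)$. Since
$\Ext^1(M,P/W_{w-1}P)=0$, we may replace $P$ by $W_{w-1}P$, and then the second
factor vanishes by induction. In particular $\Ext^{i-l+1}(h^i(X),h^l(X))=0$ for
$l<i$. So the boundary morphism $h^i(X)[-i]\to(\tau_{<i}h(X))[1]$ is zero, and
$\sigma_i$ exists.

\num{1.4}{\it The cycle map.}
A point $x\in X(\C)$ gives a restriction morphism $x^*:h(X)\to\one$. For a
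zero-cycle $\zeta=\sum m_\nu[x_\nu]$ we put
\[
e_i(\zeta)=\sum m_\nu\,x_\nu^*\circ\sigma_i\ \in\
E^i(X):=\Hom_D(h^i(X)[-i],\one).
\]
Poincar\'e duality $\mathbb Dh(X)=h(X)(n)[2n]$ gives identifications
\[
E^i(X)=\Ext^i(\one,h^{2n-i}(X)(n)),\qquad
\Hom_D(h(X),\one)=\Hom_D(\one,h(X)(n)[2n]).
\tag{1.4.1}
\]
For $A=\Q$ the last group is the target of $cl$, and $cl[x]$ is the Gysin
morphism of $x$, that is, the dual of $x^*$. The filtration $L$ is defined by
truncation; under (1.4.1), $L^r$ consists of the morphisms $h(X)\to\one$ that
vanish on $\tau_{<r}h(X)=\bigoplus_{i<r}h^i(X)[-i]$. The Chow group has the
filtration induced by $cl$. Thus
\[
\zeta\in L^r\iff e_i(\zeta)=0\ \text{ for all }i<r,\qquad
\text{and in that case }\ \Gr_L^rcl(\zeta)=e_r(\zeta).
\tag{1.4.2}
\]

Clearly $e_0$ is the degree. If $f:X\to Y$ is a morphism of connected smooth
proper varieties, then
\[
e_1(f_*\zeta)=e_1(\zeta)\circ h^1(f)[-1]\qquad\text{whenever }\deg\zeta=0.
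\tag{1.4.3}
\]
Indeed, $f(x)^*=x^*\circ f^*$. The difference
$f^*\circ\sigma_1-\sigma_1\circ h^1(f)[-1]$ is a morphism $h^1(Y)[-1]\to h(X)$
which is zero on $H^1$. It therefore factors through $\sigma_0$, and
$\sum m_\nu x_\nu^*$ annihilates it.

\sect{2.~Restriction to a Fiber}

\num{2.1}
Fix $j\ge1$ and put $V=H^j(X,A)$. Take a base ring $R$ over which $X$ and
$\sigma_j$ are defined, so that $\sigma_j$ is represented by
\[
\sigma:M[-j]\to\pi_*A_{X_R},
\]
where $M$ has underlying local system $R^j\pi_*A$. Let $R'\ge R$ and
$S'=\Spec R'$, and indicate pull-back to $S'$ by a prime. The map
$S'^\an\to S^\an$ sends the distinguished point $s'$ to $s$. Let $T$ be the
connected component through $s'$ of the fiber over $s$. It is a component of the
smooth complex variety $S'\otimes_R\C$.

On $T$ the local system underlying $M'$ is constant with fiber $V$. Given a
morphism $u:M'[-j]\to A_{S'}$, we restrict the underlying morphism of complexes
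of sheaves to $T$ and apply $H^j(T,-)$. The result is a linear map
\[
\rho(u):V\to H^j(T,A),
\]
which depends additively on $u$.

A point $y\in X_R(R')\subset X(\C)$ is a section of $\pi':X_{R'}\to S'$.
Restriction to this section is a morphism $y^*:\pi'_*A_{X_{R'}}\to A_{S'}$, and
$y^*\circ\sigma'$ represents $e_j[y]$. Viewed as an $S$-morphism $S'\to X_R$,
the point $y$ also induces a morphism $y_T:T\to X$ on the fibers over $s$.

\begin{stmt}{2.2.~Lemma}
{\rm(i)} If $u$ is the pull-back of a morphism $M[-j]\to A_S$, then $\rho(u)=0$.

\noindent
{\rm(ii)} For $y\in X_R(R')$, the map $\rho(y^*\circ\sigma')$ is the pull-back
$y_T^*:H^j(X,A)\to H^j(T,A)$.
\end{stmt}

\noindent{\it Proof.}
As $T$ maps to the single point $s$, a morphism coming from $S$ restricts on $T$
to the pull-back of its stalk at $s$. In (i) that stalk lies in
$\Ext^j_A(V,A)$, which is zero because $A$ is a field and $j\ge1$.

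In (ii), the family $\pi'$ restricts over $T$ to the projection
$X\times T\to T$, and the section $y$ to $(y_T,\mathrm{id})$. By proper base
change, $\rho(y^*\circ\sigma')$ is a composition
\[
V\longrightarrow H^j(X\times T,A)\xrightarrow{(y_T,\mathrm{id})^*}H^j(T,A).
\]
The first arrow is induced by the pull-back to $T$ of the stalk
$\sigma_s:V[-j]\to R\Gamma(X,A)$. Since $\sigma_s$ is the identity on $H^j$,
this arrow is $\mathrm{pr}_X^*$, and the composition is $y_T^*$. \qed

\begin{stmt}{2.3.~Lemma}
Let $f:T\to X$ be a smooth morphism from a nonempty connected complex variety,
and $\omega$ a nonzero holomorphic $j$-form on $X$. Then $f^*[\omega]\ne0$ in
$H^j(T,\C)$.
\end{stmt}

\noindent{\it Proof.}
This is standard. By resolution of singularities, $f$ extends to a smooth
compactification $\overline T$ whose boundary $\Delta$ is a normal crossing
divisor. By Deligne [4], (3.2.13--14), the forms in
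$\Gamma(\overline T,\Omega^j_{\overline T}(\log\Delta))$ are closed, and this
space injects into $H^j(T,\C)$. (The case $T=X$ shows that $[\omega]$ is
defined.) The form $f^*\omega$ belongs to this space, and it is nonzero because
$f$ is a submersion. \qed

\sect{3.~The Albanese Kernel}

\num{3.1}
In this section $A=\Q$. Fix $o\in X(\C)$, and let $a:X\to B$ be the Albanese map
with $a(o)=0$. Recall that $B$ is an abelian variety, and that $a^*$ is
bijective on $H^1(-,\Q)$ and on holomorphic $1$-forms. Put $q=\dim B$. The next
lemma is deduced from Murre's projector in [1] and in [12], (3.6). In fact the
K\"unneth formula for $H^1$ is enough.

\begin{stmt}{3.2.~Lemma}
If $\zeta=\sum m_\nu[x_\nu]$ satisfies $\sum m_\nu=0$ and
$\sum m_\nu a(x_\nu)=0$, then $\zeta\in L^2\CH^n(X)_\Q$.
\end{stmt}

\noindent{\it Proof.}
We first show that the map $\varphi:B(\C)\to E^1(B)$ given by
$\varphi(b)=e_1([b]-[0])$ is additive. The cycle
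\[
\theta=[(b,c)]-[(b,0)]-[(0,c)]+[(0,0)]
\]
on $B\times B$ has direct image zero under both projections. These projections
induce an isomorphism $h^1(B)\oplus h^1(B)\to h^1(B\times B)$, as one sees on
stalks. Hence $e_1(\theta)=0$ by (1.4.3). Applying (1.4.3) to the addition
$B\times B\to B$ gives $\varphi(b+c)-\varphi(b)-\varphi(c)=0$.

It follows that $e_1(a_*\zeta)=\varphi(\sum m_\nu a(x_\nu))=0$. Since $h^1(a)$
is an isomorphism, (1.4.3) gives $e_1(\zeta)=0$, and we conclude by (1.4.2).
\qed

\begin{stmt}{3.3.~Lemma}
There are closed curves $C_1,\dots,C_q\subset X$ such that every point of $B$
has the form $a(y_1)+\dots+a(y_q)$ with $y_i\in C_i$.
\end{stmt}

\noindent{\it Proof.}
No nonzero invariant $1$-form on $B$ pulls back to zero on $X$. So there are
tangent vectors $v_1,\dots,v_q$ at points $p_1,\dots,p_q$ of $X$ whose images,
translated to the origin, form a basis of the tangent space of $B$. Choose a
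closed curve $C_i$ which passes smoothly through $p_i$ in the direction $v_i$.
The sum map $C_1\times\dots\times C_q\to B$ is proper, and is \'etale at
$(p_1,\dots,p_q)$. It is therefore surjective. \qed

\sect{4.~Proof of the Theorems}

\num{4.1}{\it Proof of} (0.3).
Assume the contrary. Then there is a countable set $\Xi\subset E^j(X)$ such that
each $x\in X(\C)$ satisfies a relation
\[
e_j[x]=\xi+\sum m_\nu\,e_j[y_\nu]\qquad
(\xi\in\Xi,\ m_\nu\in\mathbb Z,\ y_\nu\in Z(\C)).
\tag{4.1.1}
\]
Fix models of $X$, $Z$ and $\sigma_j$ over a base ring $R_0$, and represent each
$\xi\in\Xi$ over some $R_\xi\ge R_0$. Since $k$ is countable, these rings
generate a countable subfield $K$ of $\C$. The function field of
$X_{R_0}\otimes_{R_0}K$ can therefore be embedded in $\C$ over $K$. Let
$x\in X(\C)$ be the point defined by such an embedding. Take a relation (4.1.1)
for this $x$, and put $R=R_\xi$.

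The morphism $x:\Spec\C\to X_R$ has image the generic point of the integral
scheme $X_R$. So it identifies the coordinate ring of a nonempty affine open
subset of $X_R$ with a base ring $R_1\ge R$. Choose $R'\ge R_1$ so large that
the $y_\nu$ belong to $Z_R(R')$ and that (4.1.1) holds over $R'$, with the
representatives described in (2.1). Applying $\rho$ for the pair $R\le R'$, we
get from (2.2)
\[
x_T^*=\sum m_\nu\,(y_\nu)_T^*\ :\ H^j(X,A)\to H^j(T,A).
\]
Extend scalars to $\C$ and evaluate on $[\omega]$. Each $(y_\nu)_T$ takes values
in $Z$, so its differential has rank $<j$ and it pulls $\omega$ back to zero.
Hence $x_T^*[\omega]=0$. But $x:S'\to\Spec R_1\subset X_R$ is smooth, and so is
$x_T:T\to X$ by base change. This contradicts (2.3). \qed

\num{4.2}{\it Proof of} (0.1).
By (1.4.1) the group in question is $E^j(X)$. It is uncountable by (0.3) with
$Z=\emptyset$, whereas the field $A\cap\overline k$ is countable. \qed

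\num{4.3}{\it Proof of} (0.2).
With the notation of \S3, put $Z=\{o\}\cup C_1\cup\dots\cup C_q$, so that
$\dim Z<2$. For $x\in X(\C)$, choose $y_i\in C_i$ with $a(x)=\sum a(y_i)$ by
(3.3). The cycle
\[
\zeta_x=[x]-[y_1]-\dots-[y_q]+(q-1)[o]
\]
lies in $L^2\CH^n(X)_\Q$ by (3.2). By (1.4.2) its image under $\Gr^2_Lcl$ is
$e_2(\zeta_x)$, which is congruent to $e_2[x]$ modulo the classes of points of
$Z$. So the image of $\Gr_L^2cl$ is an uncountable $\Q$-vector space by (0.3).
\qed

\sect{References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\theenumi]}
\item Asakura, M., Arithmetic Hodge structure and higher Abel-Jacobi maps,
arXiv:math/9908019.

\item Bloch, S., Some elementary theorems about algebraic cycles on abelian
varieties, Invent. Math. 37 (1976), 215--228.

\item Bloch, S., Lectures on algebraic cycles, Duke Univ. Math. Series 4,
Durham, 1980.

\item Deligne, P., Th\'eorie de Hodge II, Publ. Math. IHES 40 (1971), 5--57.

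\item Lewis, J. and Saito, S., Algebraic cycles and Mumford-Griffiths
invariants, Amer. J. Math. 129 (2007), 1449--1499.

\item Mumford, D., Rational equivalence of $0$-cycles on surfaces, J. Math.
Kyoto Univ. 9 (1969), 195--204.

\item Murre, J., On the motive of an algebraic surface, J. Reine Angew. Math.
409 (1990), 190--204.

\item Rosenschon, A. and Saito, M., Cycle map for strictly decomposable cycles,
Amer. J. Math. 125 (2003), 773--790.

\item Saito, M., Mixed Hodge Modules, Publ. RIMS, Kyoto Univ. 26 (1990),
221--333.

\item Saito, M., On the formalism of mixed sheaves, RIMS preprint 784 (1991),
arXiv:math/0611597.

\item Saito, M., Hodge conjecture and mixed motives II, Lect. Notes in Math.
1479, Springer, Berlin, 1991, 196--215.

\item Saito, M., Arithmetic mixed sheaves, Invent. Math. 144 (2001), 533--569;
arXiv:math/9907189. (Numbering follows the version dated Nov.~24, 2000.)

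\item Saito, M., Refined cycle maps, Adv. Stud. Pure Math. 36 (2002), 115--143.
\end{enumerate}

\end{document}
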